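\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The least dimension for arbitrarily many stability transitions\\ in stochastically switched ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear ODE that switches between two matrices at exponential times can pass back and forth between decay and blowup as the switching rate varies, even if both matrices and their average are Hurwitz. Lawley, Mattingly and Reed obtained $2k$ such transitions in dimension $2k$. We obtain any prescribed number in dimension three, with explicit matrices all of whose convex combinations are Hurwitz. We then prove that three is the least possible dimension: in the plane the number of transitions is bounded by an absolute constant. We also show that the Lyapunov exponent of the planar example of Lawley, Mattingly and Reed is unimodal, as Malrieu conjectured, and that two Hurwitz planar matrices with an unstable average can have a disconnected set of unstable rates.
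\end{abstract}

\section{Introduction}

Let $A_0,A_1$ be real $d\times d$ matrices, let $I_t$ be the Markov process on $\{0,1\}$ that jumps at rate $r>0$, and let $X_t$ solve $\dot X_t=A_{I_t}X_t$. Call the pair $(A_0,A_1)$ \emph{admissible} if $A_0$, $A_1$ and $\bar A=\frac12(A_0+A_1)$ are Hurwitz, meaning that their eigenvalues have negative real parts. Write $\lambda(r)$ for the top Lyapunov exponent, and call a sign change of $\lambda$ on $(0,\infty)$ a \emph{transition}.

In \cite{LMR}, Lawley, Mattingly and Reed prove that an admissible pair gives $X_t\to0$ for small $r$ and for large $r$, and they exhibit an admissible planar pair that blows up in between. Placing $k$ rescaled copies of this pair along a diagonal gives them $k$ windows of blowup in dimension $2k$. Each new window costs two dimensions, and we know of no later construction that avoids this cost.

This paper determines how many dimensions are needed.

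\begin{theorem}\label{main}
The number of transitions of an admissible pair of $d\times d$ matrices is bounded over all such pairs if and only if $d\le2$.
\end{theorem}

The three-dimensional examples have no invariant subspace. Their transitions come from rare runs of short holding times. Rare runs also cause the singular behavior of Lyapunov exponents found by Derrida and Hilhorst \cite{DH}. What we add is that the length of the dominant run depends on $r$ and that its parity decides the sign of $\lambda$. The planar bound is proved by compactness and o-minimality, and we do not obtain its value.

Earlier work on the number of transitions has concentrated on the plane. Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ} show that two Hurwitz planar matrices with an unstable average are stable for slow switching and unstable for fast switching. They leave open whether a single threshold separates the two regimes. Malrieu \cite[Section 4.1]{Mal} asks whether the unstable rates of a planar pair can form several intervals, and he conjectures that the exponent of the planar example in \cite{LMR} first increases and then decreases. Lagasquie \cite{Lag} looked for several planar windows and saw a second one numerically, but only after adding states to the switching process. Expansions of $\lambda$ for fast and slow switching are given in \cite{MS,MSS}. Propositions \ref{unimodal} and \ref{three} prove Malrieu's conjecture on the shape of the exponent and answer the two questions.

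Section \ref{basic} collects the general facts that we use. Section \ref{dim3} contains the three-dimensional construction, and Section \ref{dim2} treats the plane. Theorem \ref{main} follows from Theorems \ref{many} and \ref{bounded}, since $\lambda$ is constant when $d=1$, and a direct sum with $-\mathrm{Id}$ raises the dimension without changing the sign of $\lambda$.

We end with notation. The exponent $\lambda(r)$ is the almost sure limit of $t^{-1}$ times the logarithm of the norm of the matrix taking $X_0$ to $X_t$. A pair is \emph{irreducible} if its only common invariant subspaces are $\{0\}$ and $\R^d$. The letters $T$ and $S$ denote independent exponential variables of rate $r$, the holding times in states $0$ and $1$. Equal jump rates are no restriction: if state $i$ is left at rate $rq_i$, a time change replaces $A_i$ by $A_i/q_i$ and preserves both the sign of $\lambda$ and the stability of the stationary average of the matrices.

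\section{Basic tools}\label{basic}

The \emph{angular process} is the pair formed by the line through $X_t$ and the state $I_t$. We write its invariant probability measures as $(\nu_0,\nu_1)$, where each $\nu_i$ has mass $\frac12$.

\begin{lemma}[irreducible pairs]\label{FK}
Let $(A_0,A_1)$ be irreducible and put $M=e^{SA_1}e^{TA_0}$.
\begin{enumerate}
\item If $\Pb(X_0=0)=0$, then $t^{-1}\log\|X_t\|\to\lambda(r)$ almost surely.
\item If $X$ is independent of $M$ and the lines through $X$ and $MX$ have the same law, then $\lambda(r)=\frac r2\,\E\log(\|MX\|/\|X\|)$.
\item Every invariant measure of the angular process gives $\lambda(r)=\sum_i\int\langle A_ie,e\rangle\,d\nu_i$, where $e$ is a unit vector on the line.
\item For fixed $r$, the exponent is continuous at $(A_0,A_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables $\log\|M^{\pm1}\|$ are integrable, and the support of $M$ has no proper nonzero invariant subspace. By the theorem of Furstenberg and Kifer \cite{FK}, every nonzero vector grows almost surely at the top exponent under products of independent copies of $M$, and every stationary law on lines gives that exponent as the mean logarithmic growth in one step. The $n$th switching cycle ends at time $2n/r+o(n)$, and $\log\|X_t\|$ varies by $o(n)$ during it. This proves the first two claims. For the third, use the polar method of \cite{Kh}: $t^{-1}\log(\|X_t\|/\|X_0\|)$ is the time average of $\langle A_Ie,e\rangle$, and we take expectations in stationarity. The fourth follows from the third, because invariant measures of a converging sequence of pairs accumulate only at invariant measures of the limit.
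\end{proof}

The next two lemmas are quoted from the literature.

\begin{lemma}[rule of signs {\cite[Part V, Problem 80]{PS}}]\label{descartes}
Let $U$ be piecewise continuous, of at most polynomial growth, zero near $-\infty$, and not almost everywhere zero. If $U$ changes sign $n$ times, then $\int e^{-rw}U(w)\,dw$ has at most $n$ zeros in $r>0$, counted with multiplicity.
\end{lemma}

A function is \emph{globally subanalytic} if it is definable from the real field operations and analytic functions restricted to compact boxes.

\begin{lemma}[uniform finiteness]\label{tame}
Suppose that $U(p,w)$ is globally subanalytic, or that $U(p,w)=\int f(p,w,y)\,dy$ with $f$ globally subanalytic and integrable in $y\in\R^n$. Then the number of discontinuities and sign changes of $w\mapsto U(p,w)$ is bounded independently of the parameter $p$.
\end{lemma}

Indeed, $U$ is a polynomial in globally subanalytic functions and their logarithms \cite{CLR,CM}, so it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}.

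\section{Three dimensions allow arbitrarily many transitions}\label{dim3}

Fix a positive integer $k$. For a large number $R$, put $\delta=R^{-2k-2}$ and
\[
B_0=\begin{pmatrix}0&-R&0\\0&0&0\\0&-R&0\end{pmatrix},\qquad
B_1=\begin{pmatrix}0&0&0\\ \delta&-1&1\\0&0&-1\end{pmatrix},\qquad A_i=B_i-\delta\,\mathrm{Id}.
\]

\begin{theorem}\label{many}
If $R$ is large enough, then there are positive numbers $a_1<b_1<\dots<a_k<b_k$ such that the following hold whenever $\Pb(X_0=0)=0$.
\begin{enumerate}
\item Every convex combination of $A_0$ and $A_1$ is Hurwitz.
\item If $r\notin\bigcup_i(a_i,b_i)$, then $\|X_t\|\to0$ almost surely.
\item Each $(a_i,b_i)$ contains an interval of rates for which $\|X_t\|\to\infty$ almost surely.
\item The pair has at least $2k$ transitions.
\end{enumerate}
\end{theorem}

For $\kappa>0$ the characteristic polynomial of $B_1+\kappa B_0/R$ is
\[
s^3+2s^2+(1+\kappa+\kappa\delta)s+\kappa\delta .
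\]
Its coefficients are positive and $2(1+\kappa+\kappa\delta)>\kappa\delta$, so this matrix is Hurwitz by the Routh--Hurwitz test. The eigenvalues of $B_0$ and $B_1$ lie in $\{0,-1\}$. The first claim follows.

The pair is irreducible. To see this, use coordinates $(x,y,z)$. A common invariant subspace containing a vector with $y\ne0$ contains $u=(1,0,1)$, and $u,B_1u,B_1^2u$ span $\R^3$. In any other invariant subspace, the $y$-coordinates of $X$, $B_1X$ and $B_1^2X$ vanish for every $X$. This gives $y=0$, $\delta x+z=0$ and $z=0$ in turn.

The other claims rest on the following estimate. Let $\Lambda=\lambda+\delta$ be the exponent of $(B_0,B_1)$, and set
\[
r_n=(\delta R^n)^{1/(n+1/2)},\qquad 1\le n\le 2k+1 .
\]
Each $r_n$ is a negative power of $R$, and $r_{n+1}/r_n\to\infty$ as $R\to\infty$.

\begin{proposition}\label{alternate}
As $R\to\infty$, uniformly for $r\in[r_n,2r_n]$,
\[
\Lambda(r)=(-1)^n\,\delta R^n\left(\tfrac12+o(1)\right).
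\]
\end{proposition}

The idea is that a run of $j$ visits to state $0$, separated by short visits to state $1$, contributes about $\frac12\delta(-R)^j$ to $\Lambda$ as long as $\delta(R/r)^j$ is small. Longer runs saturate the logarithm and are too rare to matter. So $\Lambda$ behaves like a divergent alternating series, cut off at an index that depends on $r$.

Call a visit to state $0$ a \emph{kick} and a visit to state $1$ a \emph{rest}. A kick has size $w=RT$, which is exponential with mean $W=R/r$. For the matrices $B_0$ and $B_1$, a kick and a rest act by
\begin{align}
(x,y,z)&\mapsto(x-wy,\ y,\ z-wy),\label{kick}\\
(x,y,z)&\mapsto\big(x,\ \delta x(1-e^{-S})+e^{-S}(y+Sz),\ e^{-S}z\big).\label{rest}
\end{align}
The lines occupied just before the kicks form a Feller chain on a compact space. We run this chain from a stationary law. Throughout, $R$ is so large that $r\le1$, and constants may depend on $k$.

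\begin{lemma}\label{tail}
For $0<t\le1$, the vector $(x_1,y_1,z_1)$ just after a kick satisfies
\[
\Pb\big(|y_1|+|z_1|>5Wt^{-3}|x_1|\big)\le5t .
\]
\end{lemma}

\begin{proof}
By stationarity we may assume that this vector arises from some $(x,y,z)$ by an independent rest, which leads to $(x,y',z')$, followed by an independent kick. The densities of $S$ and $w$ are at most $1$.

If $z\neq0$, then \eqref{rest} gives $(S+y/z)z'=y'-\delta x(1-e^{-S})$. So $|z'|\le(|x|+|y'|)/t$ outside an event of probability $2t$. If $y'\ne0$, then $|x_1|=|y'|\,|w-x/y'|$. So $|y'|\le|x_1|/t$ outside an event of probability $2t$. Both bounds are trivial in the excluded cases. Finally, $w\le W/t$ outside an event of probability $e^{-1/t}\le t$. When all three bounds hold, $|x|\le(1+w/t)|x_1|$ and
\[
|y_1|+|z_1|\le(1+w)|y'|+|z'|\le(3+2w)t^{-2}|x_1|\le5Wt^{-3}|x_1|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{alternate}]
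By Lemma \ref{tail}, $x\ne0$ almost surely. Put $Y=y/(\delta x)$, $Z=z/(\delta x)$ and $H=|Y|+|Z|$. A subscript $j$ refers to the moment just before kick $j$, and a superscript $+$ to the moment just after it. Kick $j$ has size $w_j$ and is followed by a rest of length $S_j$. It multiplies $x$ by
\[
J_j=1-\delta w_jY_j,
\]
and \eqref{kick} and \eqref{rest} become
\begin{equation}\label{rec}
\begin{aligned}
Y_j^+&=Y_j/J_j, & Z_j^+&=(Z_j-w_jY_j)/J_j,\\
Y_{j+1}&=1-e^{-S_j}+e^{-S_j}(Y_j^++S_jZ_j^+),\qquad & Z_{j+1}&=e^{-S_j}Z_j^+ .
\end{aligned}
\end{equation}
In particular $H_{j+1}\le1+H_j^+$. A kick changes $\log\|X\|$ by at most $\log(1+2w_j)$, so
\[
\big|\log|J_j|\big|\le\log(1+2w_j)+\log(1+H_j)+\log(1+H_j^+).
\]
Since $W/\delta$ is at most a power of $R$, Lemma \ref{tail} shows that each of $\log(1+H_j)$, $\log(1+H_j^+)$ and $|\log|J_j||$ exceeds $C\log R+u$ with probability at most $Ce^{-u/C}$.

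Over one cycle, the increments of $\log\|X\|$ and $\log|x|$ differ by the increment of $\log(\|X\|/|x|)$. The latter is stationary and integrable, and rests do not change $x$. Lemma \ref{FK} therefore gives
\begin{equation}\label{furst}
\Lambda(r)=\tfrac r2\,\E\log|J_n| .
\end{equation}

Let $L=(\log R)^2$, and let $\tO(\cdot)$ denote a bound up to a constant times a fixed power of $\log R$. Let $\mathcal G$ be the event that $|\log|J_n||\le L$ and that $w_j\le LW$ and $H_j^+\le e^{L/2}$ for $0\le j\le n$. Its complement has probability smaller than every power of $1/R$. By the Cauchy--Schwarz inequality, the same holds for the contribution of the complement to each expectation below. The choice of $r$ gives
\begin{equation}\label{scales}
\delta W^n\asymp\sqrt r,\qquad W^{-1}\le\sqrt r,\qquad \sigma:=\delta R^n/r\asymp r^{n-1/2}.
\end{equation}

Let $D\in\{0,\dots,n\}$ be the number of consecutive terms at the end of the list $S_0,\dots,S_{n-1}$ that are at most $L$. Then $\Pb(D=j)\le(rL)^j$. Suppose that $\mathcal G$ holds and that $D=j<n$, and put $i=n-j$. We claim that for $0\le l\le j$,
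\begin{equation}\label{run}
H_{i+l}=\tO(W^l),\qquad Y_{i+l}=\prod_{p=i}^{i+l-1}\big(-w_pS_pe^{-S_p}\big)+\tO(\sqrt r\,W^l).
\end{equation}
Since $S_{i-1}>L$, \eqref{rec} gives $|Y_i-1|+|Z_i|\le2(1+L)e^{-L/2}$. This is the case $l=0$. If \eqref{run} holds for some $l<j$, put $p=i+l$. Then $J_p=1+\tO(\delta W^{l+1})=1+\tO(\sqrt r)$, and \eqref{rec} gives
\[
H_{p+1}\le1+2(1+w_p)H_p,\qquad Y_{p+1}=-w_pS_pe^{-S_p}\,Y_p/J_p+O(1+H_p).
\]
Together with \eqref{scales}, this proves \eqref{run} for $l+1$. Taking $l=j$, we find $\delta w_nY_n=\tO(\delta W^{j+1})=\tO(\sqrt r)$, and hence
\begin{equation}\label{logJ}
\log|J_n|=-\delta w_n\prod_{p=n-j}^{n-1}\big(-w_pS_pe^{-S_p}\big)+\tO(\sqrt r\,\delta W^{j+1}).
\end{equation}

We now split $\E\log|J_n|$ according to $D$. The event $D=n$ contributes at most $L(rL)^n=\tO(\sqrt r\,\sigma)$. An event $D=j\le n-2$ contributes $\tO(r^j\delta W^{j+1})=\tO(\sigma/R)$. On $D=n-1$, the error in \eqref{logJ} contributes $\tO(\sqrt r\,\sigma)$. By independence, the main term contributes
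\[
(-1)^n\delta W^ne^{-rL}\Big(\int_0^Lrse^{-(1+r)s}\,ds\Big)^{n-1}=(-1)^n\sigma\,(1+o(1)).
\]
The proposition follows from \eqref{furst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
For large $R$, Proposition \ref{alternate} shows that $\lambda=\Lambda-\delta$ has the sign $(-1)^n$ on $[r_n,2r_n]$ for each $n\le2k+1$. This gives $2k$ transitions. Put $b_i=r_{2i+1}$ and $a_{i+1}=2r_{2i+1}$ for $1\le i<k$. By the slow and fast switching theorems of \cite{LMR}, we can choose $a_1<r_1$ and $b_k>r_{2k+1}$ so that $X_t\to0$ for $r\le a_1$ and for $r\ge b_k$. The second and third claims now follow from Lemma \ref{FK}.
\end{proof}

\section{The plane allows only boundedly many}\label{dim2}

\begin{theorem}\label{bounded}
There is an absolute constant $N$ such that every admissible pair of $2\times2$ matrices has at most $N$ transitions.
\end{theorem}

In this section $B_i$ is the traceless part of $A_i$, and $\Lambda(r)$ is the exponent of $(B_0,B_1)$. Thus $\lambda=\Lambda-c$ with $c=-\frac14(\tr A_0+\tr A_1)$. Let $\pm\mu_i$ be the eigenvalues of $B_i$, so that $\mu_i$ is either nonnegative or imaginary. Put
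\[
m=\mu_0\mu_1,\qquad\tau=\tfrac12\tr(B_0B_1),\qquad\Delta=\tau^2-m^2,\qquad V=\tfrac14(\mu_0^2+\mu_1^2+2\tau).
\]
The eigenvalues of $\bar B=\frac12(B_0+B_1)$ are $\pm\sqrt V$. We use admissibility only through the inequality
\begin{equation}\label{adm}
c>\max\big\{\tfrac12\re(\mu_0+\mu_1),\ \re\sqrt V\big\}.
\end{equation}

We have $\det[B_0,B_1]=-4\Delta$. If $\Delta=0$, the two matrices are simultaneously triangular over $\mathbb C$, so $\Lambda\equiv\re\sqrt V$ and there is no transition. If $\Delta\ne0$, the pair is irreducible. By Lemma \ref{FK}, a small perturbation then preserves \eqref{adm} and any given finite number of transitions. After relabeling, we may therefore assume that
\[
\Delta\ne0,\qquad|\mu_0|>|\mu_1|>0 .
\]
We may also conjugate the pair, or multiply $B_0$, $B_1$, $c$ and $r$ by a common positive number. For $e_\theta=(\cos\theta,\sin\theta)$ with $\theta\in\R/\pi\mathbb Z$, write
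\[
v_i(\theta)=\langle B_ie_\theta,e_{\theta+\pi/2}\rangle,\qquad q_i(\theta)=\langle B_ie_\theta,e_\theta\rangle
\]
for the angular and radial speeds. The symbol $\oint$ denotes integration over $\R/\pi\mathbb Z$.

\subsection{The faster matrix is a rotation}

\begin{lemma}\label{rotation}
If $\mu_0$ is imaginary, then the number of sign changes of $\Lambda-c$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Normalize so that $\mu_1^2=\pm1$, $v_0\equiv\omega>1$ and $q_0\equiv0$. Let $(\nu_0,\nu_1)$ be invariant. Test functions that do not depend on the state show that $\omega\nu_0+v_1\nu_1=J\,d\theta$ for a constant $J$. Test functions supported in state $1$ then give
\begin{equation}\label{weak}
\int\big(v_1\varphi'-r(1+v_1/\omega)\varphi\big)\,d\nu_1=-\frac{rJ}\omega\oint\varphi\,d\theta .
\end{equation}
Let $\Phi^a$ be the flow of $v_1$, lifted to $\R$, and put
\[
u(a,\theta)=a+\frac{\Phi^a(\theta)-\theta}{\omega},\qquad\varphi_a(\theta)=e^{-ru(a,\theta)}f(\Phi^a(\theta))
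\]
for a smooth $\pi$-periodic function $f$. Since $\partial_a\Phi^a=v_1\partial_\theta\Phi^a$, we have $\partial_a\varphi_a=v_1\varphi_a'-r(1+v_1/\omega)\varphi_a$.

If $\mu_1^2=1$, put $a_*=\infty$. In this case $|\Phi^a(\theta)-\theta|<\pi$, so $\varphi_a\to0$ as $a\to\infty$. If $\mu_1^2=-1$, put $a_*=\pi$. In this case $\varphi_\pi=e^{-r\pi(1\pm1/\omega)}f$, and the factor is less than $1$. In both cases, applying \eqref{weak} to $\varphi_a$ and integrating over $a\in(0,a_*)$ gives
\[
\int f\,d\nu_1=\kappa\int_0^{a_*}\!\oint e^{-ru}f(\Phi^a(\theta))\,d\theta\,da,
\]
where $\kappa$ does not depend on $f$. Taking $f=1$ shows that $\kappa>0$. Taking $f=q_1-2c$ gives
\[
\Lambda(r)-c=\kappa r\int_\R e^{-rw}U(w)\,dw,\qquad U(w)=\iint_{u(a,\theta)\le w}\big(q_1(\Phi^a(\theta))-2c\big)\,d\theta\,da .
\]

Change variables to $b=e^a$. The matrix $e^{aB_1}$ is rational in $b$ and $B_1$ if $\mu_1^2=1$. If $\mu_1^2=-1$, it equals $\cos a\,\mathrm{Id}+\sin a\,B_1$ with $0<a<\pi$. The difference $\Phi^a(\theta)-\theta$ is the angle in $(-\pi,\pi)$ from $e_\theta$ to $e^{aB_1}e_\theta$. The condition $u\le w$ reads $b\exp\big((\Phi^a(\theta)-\theta)/\omega\big)\le e^w$, and the exponential on the left has a bounded argument. Hence $U$ is the integral of a globally subanalytic function with parameters $(B_1,\omega,c,e^w)$. Lemmas \ref{tame} and \ref{descartes} finish the proof.
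\end{proof}

\subsection{The faster matrix has real eigenvalues}

Now let $\mu_0>|\mu_1|>0$. We first confine the unstable rates by the classical mean square criterion \cite{CFT}, applied after shifting the two matrices by different scalars.

Let $L_i\Sigma=B_i\Sigma+\Sigma B_i^T$ act on symmetric $2\times2$ matrices. Given real numbers $d_0,d_1$, put $x_i=r+2d_i$ and suppose that $x_i>2\re\mu_i$. For $M=e^{S(B_1-d_1)}e^{T(B_0-d_0)}$, the map $\Sigma\mapsto\E[M\Sigma M^T]$ is
\[
\mathcal T=r^2(x_1-L_1)^{-1}(x_0-L_0)^{-1}.
\]
If its spectral radius is less than $1$, then products of independent copies of $M$ decay exponentially in mean square, and so $\Lambda(r)<\frac12(d_0+d_1)$. As $r\to\infty$,
\begin{equation}\label{Tlarge}
\mathcal T=\mathrm{Id}+r^{-1}\big(L_0+L_1-2d_0-2d_1\big)+O(r^{-2}),
\end{equation}
and $L_0+L_1$ has the eigenvalues $0$ and $\pm4\sqrt V$. The sign of $\det(\mathrm{Id}-\mathcal T)$ is that of
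\begin{equation}\label{D}
\begin{aligned}
D(r)&=\det\big((x_0-L_0)(x_1-L_1)-r^2\big)\\
&=p^3-p\,\big(8\tau r^2+4\mu_0^2x_1^2+4\mu_1^2x_0^2-16m^2\big)-16\Delta r^2,\qquad p=x_0x_1-r^2 .
\end{aligned}
\end{equation}
To check \eqref{D}, put $Q_i=L_i^2-4\mu_i^2$, so that the adjugate of $x-L_i$ is $x^2+xL_i+Q_i$. Then expand the determinant, using $\tr L_i=\tr L_iQ_j=0$, $\tr L_0L_1=8\tau$, $\tr Q_i=-4\mu_i^2$ and $\tr Q_0Q_1=16\tau^2$.

\begin{lemma}\label{confine}
If $\Lambda(r)\ge c$, then $r<|\tau|/\mu_0$ and $\tau<-|m|$. If moreover $\mu_1$ is real, then $\tau<-3m$.
\end{lemma}

\begin{proof}
Suppose first that $\tau>|m|$. Then $V>0$ and $\Delta>0$. In an eigenbasis of $\bar B$, the matrix $B_i$ has diagonal entries $\pm d_i$, where $d_i=(\mu_i^2+\tau)/(2\sqrt V)>0$. The product of its off-diagonal entries is $\mu_i^2-d_i^2=-\Delta/(4V)<0$. The off-diagonal parts of $B_0$ and $B_1$ are opposite, so rescaling one basis vector makes both of them skew-symmetric. Then $q_i\le d_i$, and $\Lambda\le\frac12(d_0+d_1)=\sqrt V<c$ for all $r$.

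Now let $\tau\le|m|$. Suppose that $d_i\ge\re\mu_i$, that $d_0+d_1>2\re\sqrt V$, and that $D>0$ on $[r,\infty)$. The map $\mathcal T$ preserves the cone of positive semidefinite matrices, so its spectral radius is an eigenvalue. This radius is less than $1$ at large rates by \eqref{Tlarge}, and it never equals $1$ on $[r,\infty)$. Hence $\Lambda(r)<\frac12(d_0+d_1)$.

If $\mu_1$ is real, then $\tau<m$, and we may take $d_i=\mu_i$. Formula \eqref{D} becomes
\[
D=16r^2(m-\tau)\big(r(\mu_0+\mu_1)+3m+\tau\big).
\]
So $\Lambda(r)\ge c$ forces $r(\mu_0+\mu_1)\le-\tau-3m$, which gives the claim.

If $\mu_1^2=-\omega^2$, take $d_0=2c$ and $d_1=0$. Then
\[
\frac{D}{16r}=4c(c^2-V)\,r^2+(8c^2\omega^2-\Delta)\,r+4c\,\omega^2(4c^2-\mu_0^2).
\]
By \eqref{adm}, the first and last coefficients are positive, and the middle one exceeds $|m|^2-\tau^2$. So $D>0$ for all $r$ if $|\tau|\le|m|$. If $\tau<-|m|$, the first coefficient exceeds $\mu_0|\tau|$, and so $D>0$ for $r\ge|\tau|/\mu_0$.
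\end{proof}

In the remaining range we compute $\Lambda$ exactly. We use the Cauchy transform of the invariant measure and a complex Lyapunov exponent, a standard method for one-dimensional disordered systems. A hypergeometric formula for matrices close to the identity is obtained by a related method in \cite{CLTT}.

Take any irreducible traceless pair and any real basis. The ratio $x=X^{(1)}/X^{(2)}$ of the coordinates solves $\dot x=P_i(x)$ in state $i$, where $P_i$ is a polynomial of degree at most two. For $\zeta$ in the upper half-plane,
\begin{equation}\label{logder}
\frac d{dt}\log\big(X^{(1)}-\zeta X^{(2)}\big)=\frac{P_i(\zeta)}{x-\zeta}+\frac12P_i'(\zeta).
\end{equation}
Put $C_i(\zeta)=\int(x-\zeta)^{-1}d\nu_i$, so that $|C_i|\le1/\operatorname{Im}\zeta$. Then
\begin{equation}\label{cauchy}
\sum_{i}\big(P_iC_i+\tfrac14P_i'\big)=\Omega,\qquad\re\Omega=\Lambda,\qquad\big(P_0C_0+\tfrac14P_0'\big)'=r(C_1-C_0),
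\end{equation}
with $\Omega$ independent of $\zeta$. Indeed, $|X^{(1)}-\zeta X^{(2)}|$ is a norm on $\R^2$. So by \eqref{logder} the holomorphic sum has the constant real part $\Lambda$, and it is therefore constant. The last equation is invariance tested against $(x-\zeta)^{-1}1_{\{I=0\}}$, whose derivative along the flow is found by applying $-\partial_\zeta$ to \eqref{logder}.

\begin{lemma}\label{formula}
Let $\tau<-|m|$. If $\mu_1$ is imaginary, choose its sign as in the proof. Put
\[
s=\frac r{2\mu_0},\qquad t=\frac r{2\mu_1},\qquad z=\frac{\tau-m}{\tau+m},\qquad F={}_2F_1(s,t;s+t+1;\cdot\,).
\]
When $z>1$, let $F$ denote the boundary value from a suitable side of the cut. Then $F(z)\ne0$ and
\[
\Lambda(r)=\tfrac12\re(\mu_0+\mu_1)+\frac r2\re\frac{zF'(z)}{stF(z)} .
\]
\end{lemma}

\begin{proof}
Diagonalize $B_0$, so that $P_0(\zeta)=2\mu_0\zeta$. By irreducibility, $P_1$ has two nonzero roots. Let $\rho$ be the one with $P_1'(\rho)=2\mu_1$. If $\mu_1$ is imaginary, choose its sign so that $\operatorname{Im}\rho>0$. Put $\xi=\zeta/\rho$. Since $\tau=\frac12\mu_0P_1'(0)$, we have
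\[
P_1=-2\mu_1\rho\,(1-\xi)(1-z\xi)/(1-z).
\]
Put $\Omega_0=\frac12(\mu_0+\mu_1)$. By \eqref{cauchy}, the function
\[
g=P_0C_0+\Omega_0-\Omega=-P_1C_1+\tfrac14(2\mu_1-P_1')
\]
satisfies $dg/d\zeta=r(C_1-C_0)$. Eliminate $C_0$ and $C_1$ and multiply by the integrating factor $f=\xi^s(1-\xi)^t(1-z\xi)^{-t}$. This gives
\[
\frac{d}{d\xi}(fg)=\frac r2\,f\left(\frac z{1-z\xi}-\frac{\Omega-\Omega_0}{\mu_0\xi}\right).
\]
Integrate from $\zeta=0$ to $\zeta=\rho$ through the upper half-plane, along a semicircle if $\rho$ is real and along a segment otherwise. At a real endpoint, $g$ is bounded and $f\to0$. At a nonreal endpoint, $f$ is bounded and $g\to0$. So the integral of the right side vanishes.

Euler's integral gives $\int f\,d\xi/\xi=\mathrm B(s,t+1)F(z)$, and the $z$-derivative of the left side is $t\int f\,d\xi/(1-z\xi)$. Hence $(\Omega-\Omega_0)F=\frac r2zF'/(st)$. The functions $F$ and $F'$ cannot both vanish at a regular point of the hypergeometric equation, so $F(z)\ne0$.
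\end{proof}

\begin{lemma}\label{slow}
Let $\tau$ satisfy the conclusions of Lemma \ref{confine}. For each $C_0$, the number of sign changes of $\Lambda-c$ on $0<r\le\min\{|\tau|/\mu_0,\,C_0\sqrt{|\tau|}\}$ is bounded in terms of $C_0$ alone.
\end{lemma}

\begin{proof}
Here $|z|=1$ or $1<z<2$. Put
\[
\eta=1-z=\frac{2m}{\tau+m},\qquad\varepsilon(r)=|\eta|(1+|s|)(1+|t|).
\]
Since $|\eta|\le3|m|/|\tau|$, we have $\varepsilon(r)\le5+C_0^2$ on the stated range.

For $|\eta|\le\frac12$, the expansion of $F$ at $1$ \cite[15.8.10]{DLMF} gives $F'/(stF)=\Xi/\Theta$, where
\[
\Theta=1+st\eta\sum_{n\ge0}c_n\eta^n\ell_n,\qquad\Xi=-\sum_{n\ge0}c_n\eta^n\big((n+1)\ell_n+1\big),\qquad c_n=\frac{(s+1)_n(t+1)_n}{n!\,(n+1)!},
\]
\[
\ell_n=\log\eta+\psi(s+n+1)+\psi(t+n+1)-\psi(n+1)-\psi(n+2),
\]
and $\psi$ is the digamma function. Allow $r$ to be complex with $|\arg r|<\pi/4$. Then $|\arg s|$ and $|\arg t|$ are less than $3\pi/4$, and with absolute constants
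\begin{equation}\label{coef}
\ell_n=\log\varepsilon+O(\log(n+2)),\qquad|c_n\eta^n|\le\prod_{j=1}^n\big(|\eta|+\varepsilon/j\big).
\end{equation}
For small $\varepsilon$ it follows that $\Theta=1+O(\varepsilon\log(1/\varepsilon))$ and $z\Xi/\Theta=\log(1/\varepsilon)+O(1)$. On the disc of radius $r/2$ about a real $r$, the quantity $\log\varepsilon$ varies by $O(1)$. Cauchy's estimate and Lemma \ref{formula} then give $\Lambda'(r)=\frac12\log(1/\varepsilon)+O(1)$. So there is an absolute constant $\varepsilon_1\in(0,\frac12)$ such that
\begin{equation}\label{increase}
\Lambda'(r)\ge1\quad\text{and}\quad|\Theta|\ge\tfrac12\qquad\text{whenever }r>0\text{ and }\varepsilon(r)\le\varepsilon_1 .
\end{equation}

Suppose that $|\eta|\ge\varepsilon_1/2$, and scale so that $|\mu_1|=1$. Then $r\le|\tau|/\mu_0\le6/\varepsilon_1$. Thus $(r,1/\mu_0,z)$ stays in a compact set on which $z\ne1$ and $\re(s+t)\ge0$. Both $F$ and
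\[
F'/(st)={}_2F_1(s+1,t+1;s+t+2;z)/(s+t+1)
\]
are analytic near this set, for each $\mu_1\in\{1,\pm i\}$ and each side of the cut. Lemma \ref{tame} gives the bound.

Suppose that $|\eta|<\varepsilon_1/2$, and scale so that $\varepsilon(1)=\varepsilon_1$. By \eqref{increase}, there is at most one sign change on $(0,1]$. For $r\ge1$ we have $\varepsilon(r)\ge r\varepsilon_1/2$, so the stated range lies in $(0,C_1]$, where $C_1\geq1$ depends only on $C_0$. On the domain $\{|\arg r|<\pi/4,\ \frac14<|r|<2C_1\}$, the quantity $\varepsilon$ is bounded above and below. So $\Theta$ and $\Xi$ are uniformly bounded there, by \eqref{coef}. Put $c'=c-\frac12\re(\mu_0+\mu_1)$ and $f^*(r)=\overline{f(\bar r)}$. The holomorphic functions
\[
\frac{\frac r4\,(z\,\Xi\,\Theta^*+\bar z\,\Xi^*\Theta)-c'\,\Theta\Theta^*}{1+|c'|}
\]
are uniformly bounded on this domain, and for real $r$ they equal $|\Theta|^2(\Lambda-c)/(1+|c'|)$. By \eqref{increase}, $|\Lambda-c|\ge\frac14$ at one of the points $\frac12$ and $1$, and $|\Lambda-c|\ge|c'|-O(1)$ at both. So these functions form a normal family that does not have $0$ as a limit. By Hurwitz's theorem, their number of zeros in $[1,C_1]$ is uniformly bounded.
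\end{proof}

\begin{lemma}\label{fast}
There is an absolute constant $C_0$ with the following property. If $\tau<0$ and $|\mu_0|,|\mu_1|\le\sqrt{|\tau|}/C_0$, then $\Lambda$ is strictly decreasing for $r\ge C_0\sqrt{|\tau|}$.
\end{lemma}

\begin{proof}
Scale so that $\tau=-\frac12$. A pair with $\Delta\ne0$ is determined up to conjugacy by $\mu_0^2$, $\mu_1^2$ and $\tau$. So we may take
\[
B_0=\begin{pmatrix}0&a\\ \mu_0^2/a&0\end{pmatrix},\qquad B_1=\begin{pmatrix}0&-\mu_1^2\\-1&0\end{pmatrix},\qquad a+m^2/a=1,
\]
with $a$ close to $1$. At $\mu_0=\mu_1=0$ we have $v_0=-\sin^2\theta$, $v_1=-\cos^2\theta$ and $q_0=-q_1=\sin\theta\cos\theta$. Hence $v=v_0+v_1$ is close to $-1$. Let $\Psi_u$ be the flow of $b=v_0v_1/v$. For a real number $l$, define
\[
\Gamma=\frac{l(v_0-v_1)+v_1q_0-v_0q_1}v,\qquad h=-\int_0^\infty e^{-ru}\,\Gamma\circ\Psi_u\,du,\qquad f=\frac{2l-q_0-q_1-v_1h'}v .
\]
For $r>\max|b'|$, the function $h$ is $C^1$ and $bh'-rh=\Gamma$. It follows that
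\[
v_0f+rh+q_0=l,\qquad v_1(f+h')-rh+q_1=l .
\]
If $\oint f=0$, let $\varphi_0$ be a periodic primitive of $f$ and put $\varphi_1=\varphi_0+h$. The two equations say that the generator of the angular process maps $\varphi$ to $l-q$. Integrating against an invariant measure gives $l=\Lambda$.

An integration by parts shows that $\oint f=lM(r)-P(r)$, where
\begin{align*}
M(r)&=\oint\frac2v-\int_0^\infty e^{-ru}k_1(u)\,du, & k_1(u)&=\oint\Big(\frac{v_1}v\Big)'\,\Big(\frac{v_0-v_1}v\circ\Psi_u\Big),\\
P(r)&=\oint\frac{q_0+q_1}v+\int_0^\infty e^{-ru}k_2(u)\,du, & k_2(u)&=\oint\Big(\frac{v_1}v\Big)'\,\Big(\frac{v_1q_0-v_0q_1}v\circ\Psi_u\Big).
\end{align*}
The functions $k_1$ and $k_2$ are uniformly bounded and uniformly Lipschitz. So for large $r$ we have $\Lambda=P/M$, and uniformly
\[
r^2\Lambda'(r)=-\frac{k_2(0)M(\infty)+k_1(0)P(\infty)}{M(\infty)^2}+O(1/r).
\]
At $\mu_0=\mu_1=0$ we have $M(\infty)=-2\pi$, $P(\infty)=0$ and $k_2(0)=-\pi/4$, so the leading term is $-\frac18$. It depends continuously on the matrices, and the lemma follows.
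\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
If $\mu_0$ is imaginary, use Lemma \ref{rotation}. Otherwise, Lemma \ref{confine} shows that $\Lambda<c$ for $r\ge|\tau|/\mu_0$, and that there is no transition at all unless $\tau$ satisfies its conclusions. Take $C_0$ from Lemma \ref{fast}. Lemma \ref{slow} bounds the number of transitions with $r\le\min\{|\tau|/\mu_0,C_0\sqrt{|\tau|}\}$. If the remaining interval $(C_0\sqrt{|\tau|},\,|\tau|/\mu_0)$ is not empty, then $\mu_0<\sqrt{|\tau|}/C_0$, and $\Lambda$ is monotone on this interval by Lemma \ref{fast}.
\end{proof}

\subsection{Two planar examples}

Up to scaling and a shift by a multiple of the identity, the planar example of \cite{LMR} is
\[
B_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad B_1=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\]
Its exponent is called $G(r)$ in \cite{LMR,Mal}. The next result proves that $G$ has the shape conjectured in \cite[Section 4.1]{Mal}. We do not address the numerical values quoted there. The Bessel formula in the proof is a form of one in \cite{MTW}.

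\begin{proposition}\label{unimodal}
The function $G$ tends to $0$ at $0$ and at $\infty$. There is an $r_*$ such that $G'>0$ on $(0,r_*)$ and $G'<0$ on $(r_*,\infty)$. In particular, the example of \cite{LMR} has exactly one window of blowup.
\end{proposition}

\begin{proof}
Here $P_0=1$ and $P_1=\zeta^2$, so \eqref{cauchy} gives
\[
\big(e^{r(\zeta-1/\zeta)}C_0(\zeta)\big)'=re^{r(\zeta-1/\zeta)}\,(\Omega-\zeta/2)\,\zeta^{-2}.
\]
Integrate along a path that leaves $0$ at angle $\pi/4$ and goes to infinity at angle $3\pi/4$. The boundary terms vanish. The contour integral for the Hankel functions \cite[10.9.18]{DLMF} gives $2\Omega=H_0^{(1)}(2r)/H_1^{(1)}(2r)$, that is,
\[
G(r)=\frac{J_0J_1+Y_0Y_1}{2(J_1^2+Y_1^2)}\,(2r).
\]
The two limits follow from the standard asymptotics of these functions.

The numerator is $-\frac12(J_0^2+Y_0^2)'$. Apply Nicholson's formula \cite[10.9.30]{DLMF},
\[
J_\nu^2(x)+Y_\nu^2(x)=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2\nu t)\,dt,
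\]
insert $K_0(2xy)=\int_y^\infty e^{-2xu}(u^2-y^2)^{-1/2}du$, and substitute $\sinh t=u\sin\phi$. The result is
\[
G(r)=\frac{\int_0^\infty e^{-4ru}\,uK(u)\,du}{2\int_0^\infty e^{-4ru}\,(2E(u)-K(u))\,du},
\]
where $E(u)$ and $K(u)$ are the integrals of $(1+u^2\sin^2\phi)^{1/2}$ and $(1+u^2\sin^2\phi)^{-1/2}$ over $0<\phi<\pi/2$. These elliptic integrals satisfy $uE'=E-K$ and $uK'=E/(1+u^2)-K$. So the positive function $g=(2E-K)/(uK)$ solves
\[
2u^2(1+u^2)\,g'=2u^3g-1-u^2g^2 .
\]
At a critical point of $g$ this equation forces $g<2u$, and then $2u^2(1+u^2)g''=2ug(3u-g)>0$. Thus $g$ has at most one critical point, and $uK-2c(2E-K)=uK(1-2cg)$ changes sign at most twice for every $c$.

By Lemma \ref{descartes}, $G-c$ has at most two zeros, counted with multiplicity. Let $r_*$ be a critical point of $G$ and take $c=G(r_*)>0$. Then $r_*$ is a zero of order exactly two, and there is no other zero. As $G$ tends to $0$ at both ends, $r_*$ is the strict global maximum. Hence it is the only critical point.
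\end{proof}

Our last result shows that the two thresholds in \cite{BLMZ} cannot always be taken equal, and it answers the question in \cite{Mal} affirmatively. The average matrix in this example is not Hurwitz.

\begin{proposition}\label{three}
There are Hurwitz $2\times2$ matrices $A_0,A_1$ and rates $r_1<r_2$ such that $\lambda$ is negative for small $r$, positive at $r_1$, negative at $r_2$, and positive for large $r$.
\end{proposition}

\begin{proof}
For $v\ge0$ let
\[
B_0=\begin{pmatrix}0&1+4v^2\\0&0\end{pmatrix},\qquad B_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $\mu_0^2=0$, $\mu_1^2=-1$, $\tau=\frac12+2v^2$ and $V=v^2$. At $v=0$, the flows generate a subgroup of $SL_2(\R)$ that contains all rotations and is not compact. So $\Lambda(1)>0$ by Furstenberg's theorem \cite{Fu}. By continuity we can fix $v>0$ with $\Lambda(1)>v$.

Take $d_0=\tau/(2v)$ and $d_1=(\tau-1)/(2v)$, so that $d_0+d_1=2v$. By \eqref{Tlarge}, for large $r$ the map $\mathcal T$ has two eigenvalues in $(0,1)$ and a third real eigenvalue near $1$. Formula \eqref{D} gives $D(r)=16\tau^2r^2+O(r)>0$, so the third is also less than $1$. Hence $\Lambda(r_2)<v$ for some $r_2>1$.

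Choose $c$ with $\max\{\Lambda(r_2),0\}<c<v$, and put $A_i=B_i-c\,\mathrm{Id}$ and $r_1=1$. Then $\lambda(r_1)>0>\lambda(r_2)$. The matrices $A_i$ are Hurwitz, and $\bar A$ has real eigenvalues of opposite signs. Under these two hypotheses, the main theorem of \cite{BLMZ} states that $\lambda$ is negative for all small $r$ and positive for all large $r$.
\end{proof}

\section{Conclusions}

Two stable matrices with a stable average can change stability any prescribed number of times as the switching rate varies, and three dimensions are both enough and necessary for this. In the plane, two matters remain open. We have not found the best constant in Theorem \ref{bounded}, and we know of no admissible planar pair with more than two transitions. We also have not proved a uniform bound for planar pairs that violate \eqref{adm}, where Proposition \ref{three} shows that at least three transitions can occur.

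\begin{thebibliography}{99}

\bibitem{BLMZ} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A.~Zitt, \emph{On the stability of planar randomly switched systems}, Ann. Appl. Probab. 24 (2014), 292--311.

\bibitem{CM} R.~Cluckers and D.~J.~Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348.

\bibitem{CLR} G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{CLTT} A.~Comtet, J.-M.~Luck, C.~Texier and Y.~Tourigny, \emph{The Lyapunov exponent of products of random $2\times2$ matrices close to the identity}, J. Stat. Phys. 150 (2013), 13--65.

\bibitem{CFT} O.~L.~V.~Costa, M.~D.~Fragoso and M.~G.~Todorov, \emph{Continuous-Time Markov Jump Linear Systems}, Springer, 2013.

\bibitem{DH} B.~Derrida and H.~J.~Hilhorst, \emph{Singular behaviour of certain infinite products of random $2\times2$ matrices}, J. Phys. A 16 (1983), 2641--2654.

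\bibitem{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{Fu} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{FK} H.~Furstenberg and Y.~Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983), 12--32.

\bibitem{Kh} R.~Z.~Khas'minskii, \emph{Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems}, Theory Probab. Appl. 12 (1967), 144--147.

\bibitem{Lag} G.~Lagasquie, \emph{A note on simple randomly switched linear systems}, arXiv:1612.01861.

\bibitem{LMR} S.~D.~Lawley, J.~C.~Mattingly and M.~C.~Reed, \emph{Sensitivity to switching rates in stochastically switched ODEs}, Commun. Math. Sci. 12 (2014), 1343--1352.

\bibitem{Mal} F.~Malrieu, \emph{Some simple but challenging Markov processes}, arXiv:1412.7516.

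\bibitem{MTW} J.~Marklof, Y.~Tourigny and L.~Wolowski, \emph{Explicit invariant measures for products of random matrices}, Trans. Amer. Math. Soc. 360 (2008), 3391--3427.

\bibitem{MSS} P.~Monmarch\'e, S.~J.~Schreiber and \'E.~Strickler, \emph{Impacts of tempo and mode of environmental fluctuations on population growth}, arXiv:2408.11179.

\bibitem{MS} P.~Monmarch\'e and \'E.~Strickler, \emph{Asymptotic expansion of the invariant measure for Markov-modulated ODEs at high frequency}, arXiv:2309.16464.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\end{thebibliography}

\end{document}
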